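\documentclass[10pt, reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[sc]{mathpazo}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Herm}{\mathrm{H}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\TT}{\mathrm{T}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\norm}[1]{\| #1 \|}
\newcommand{\onorm}[1]{\| #1 \|_{\mathrm{op}}}
\newcommand{\cnorm}[1]{|\!|\!| #1 |\!|\!|}

\begin{document}

\title[CHS norms from a change of variables]{Complete homogeneous symmetric matrix norms from one change of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aguilar, Ch\'avez, Garcia, and Vol\v{c}i\v{c} showed that the complete homogeneous symmetric polynomials of even degree induce norms on the Hermitian matrices, and that explicit trace polynomials extend these norms to all complex matrices. We deduce both theorems, along with their determinantal formula, from one linear substitution in a Gaussian integral. The proof needs no eigenvalue inequalities, convex matrix analysis, or integrals of monomials, and it does not assume Hunter's positivity theorem. It also leads to the best constants that compare the extended norms with the operator norm.
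\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

This note gives a short proof that the matrix functions introduced by Aguilar, Ch\'avez, Garcia, and Vol\v{c}i\v{c} in \cite{ACGV} are norms. These functions are defined through eigenvalues, which depend nonlinearly on the matrix, so the main issue is the triangle inequality.

Their generating function is the reciprocal of a determinant. This reciprocal is a Gaussian integral whose exponent depends on the matrix only through its quadratic form, and the quadratic form is linear in the matrix. A comparison of coefficients therefore reduces everything to Minkowski's inequality.

\subsection{Notation}
We write $\M_n(\C)$ for the space of complex $n\times n$ matrices, $\Herm_n(\C)$ for the real subspace of Hermitian matrices, and $\bm{\lambda}(H)=(\lambda_1,\lambda_2,\ldots,\lambda_n)$ for the eigenvalues of $H\in\Herm_n(\C)$. The Euclidean and operator norms are $\norm{\cdot}$ and $\onorm{\cdot}$. For $A\in\M_n(\C)$ and $v\in\C^n$, put
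\begin{equation*}
q_A(v)=v^*Av \qquad\text{and}\qquad d\gamma(v)=\pi^{-n}e^{-\norm{v}^2}\,dv,
\end{equation*}
in which $dv$ is Lebesgue measure on $\C^n=\R^{2n}$. Thus, $\gamma$ is a probability measure. All integrals are over $\C^n$ unless indicated otherwise.

\subsection{Complete homogeneous symmetric polynomials}
Adding up the monomials of degree $d$ in $x_1,x_2,\ldots,x_n$ produces the \emph{complete homogeneous symmetric (CHS) polynomial} $h_d$. If $H\in\Herm_n(\C)$ and $t\in\R$ satisfies $|t|\onorm{H}<1$, then multiplying $n$ geometric series gives
\begin{equation}\label{eq:Generating}
\frac{1}{\det(I-tH)}=\prod_{j=1}^n\frac{1}{1-t\lambda_j}=\sum_{d=0}^{\infty}h_d\big(\bm{\lambda}(H)\big)t^d .
\end{equation}

\subsection{Partitions and traces}
The notation $\bm{\pi}\vdash d$ means that $\bm{\pi}=(\pi_1,\pi_2,\ldots,\pi_r)$ is a nonincreasing list of positive integers with sum $d$. Let $z_{\bm{\pi}}=\prod_{k\geq1}k^{c_k}c_k!$, in which $c_k$ counts the parts equal to $k$. Taking logarithms shows that \eqref{eq:Generating} equals $\prod_{k\geq 1}\exp(t^k\tr(H^k)/k)$. Its coefficient of $t^d$ is therefore
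\begin{equation}\label{eq:PowerSum}
h_d\big(\bm{\lambda}(H)\big)=\sum_{\bm{\pi}\,\vdash\, d}\frac{(\tr H^{\pi_1})(\tr H^{\pi_2})\cdots(\tr H^{\pi_r})}{z_{\bm{\pi}}},
\end{equation}
which is the usual power-sum expansion \cite[Prop.~7.7.6]{Stanley}.

Now let $d$ be even and $A\in\M_n(\C)$. Write out $(\tr A^{\pi_1})(\tr A^{\pi_2})\cdots(\tr A^{\pi_r})$ so that the letter $A$ occurs $d$ times. There are $\binom{d}{d/2}$ ways to change half of these letters to $A^*$. Let $\TT_{\bm{\pi}}(A)$ be the average of the resulting products. It is real because complex conjugation permutes these products.

\subsection{Main results}
We prove the following three theorems of \cite{ACGV}, where they appear as Theorems 1, 3, and 6.

\begin{theorem}\label{Theorem:Main}
If $d\geq2$ is even, then $\cnorm{H}_d=h_d(\bm{\lambda}(H))^{1/d}$ defines a norm on $\Herm_n(\C)$.
\end{theorem}

\begin{theorem}\label{Theorem:Complex}
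If $d\geq 2$ is even, then
\begin{equation*}
\cnorm{A}_d=\bigg(\sum_{\bm{\pi}\,\vdash\, d}\frac{\TT_{\bm{\pi}}(A)}{z_{\bm{\pi}}}\bigg)^{1/d}
\end{equation*}
defines a norm on $\M_n(\C)$. It agrees on $\Herm_n(\C)$ with the norm of Theorem \ref{Theorem:Main}.
\end{theorem}

\begin{theorem}\label{Theorem:Determinant}
If $d\geq2$ is even and $A\in\M_n(\C)$, then $z^{d/2}\overline{z}^{d/2}$ has coefficient $\binom{d}{d/2}\cnorm{A}_d^d$ in the Taylor series of $\det(I-zA-\overline{z}A^*)^{-1}$ at $z=0$.
\end{theorem}

We obtain them by showing that these \emph{CHS norms} satisfy
\begin{equation}\label{eq:Key}
\cnorm{A}_d^d=\frac{1}{d!}\int |v^*Av|^d\,d\gamma(v)\qquad\text{for all $A\in\M_n(\C)$}.
\end{equation}
For comparison, here is what the earlier approaches require.

\begin{enumerate}[leftmargin=*,label=(\alph*),itemsep=5pt]
\item The proof in \cite{ACGV} treats diagonal matrices with Hunter's positivity theorem \cite{Hunter} and exponential random variables. It reaches $\Herm_n(\C)$ through von Neumann's trace inequality and a convexity theorem of Lewis \cite{Lewis}. It then reaches $\M_n(\C)$ through a complexification procedure, for which the norm axioms are verified again.

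\item Ch\'avez, Garcia, and Hurley \cite{CGH2} replaced Lewis' theorem with Ky Fan's eigenvalue inequalities and the theorems of Hardy--Littlewood--P\'olya and Birkhoff on doubly stochastic matrices. The diagonal step and the complexification remain. Their argument also covers the more general random vector norms \cite{CGH1,BCG}, which we do not treat.

\item The closest work is that of Issa, Abbas, and Mourad \cite{IAM,IMA}. Following Bhatia and Holbrook \cite{BH}, they consider the $L^d$ norm of $q_A$ on the unit sphere. They compute the moments of $q_A$ there by Schur triangularization, a multinomial expansion in the entries of $A$, a lemma on triangular arrays of exponents, and the formula for spherical integrals of monomials \cite[Sec.~2]{IAM}. This yields Theorem \ref{Theorem:Main}. On $\M_n(\C)$, they evaluate the $L^4$ norm by polarization and indicate a method for larger even $d$ \cite[Sec.~4]{IMA}.
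\end{enumerate}

The use of an $L^d$ norm of $q_A$, and of polarization, is thus already present in (c). The Gaussian integral \eqref{eq:Gaussian} below is classical \cite{Turin}. Our contribution is the shorter proof obtained by combining them. One substitution replaces the whole moment computation in (c), and one coefficient comparison gives the trace polynomial of Theorem \ref{Theorem:Complex} for every even $d$. Unlike (a) and (b), the proof has no diagonal case and checks the norm axioms only once.

We prove Theorem \ref{Theorem:Main} in Section \ref{Section:Hermitian}, and Theorems \ref{Theorem:Complex} and \ref{Theorem:Determinant} in Section \ref{Section:Complex}. Section \ref{Section:Constants}, which those proofs do not need, applies \eqref{eq:Key} to a problem from \cite{ACGV}. We close with a question in Section \ref{Section:Open}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
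\section{Proof of Theorem \ref{Theorem:Main}}\label{Section:Hermitian}

\subsection{CHS polynomials as Gaussian integrals}
Let $H\in\Herm_n(\C)$, and let $t\in\R$ satisfy $|t|\onorm{H}<1$. Then $I-tH$ is positive definite, so $I-tH=S^*S$ for an invertible $S$. The substitution $w=Sv$ has real Jacobian $|\det S|^2=\det(I-tH)$, and hence
\begin{equation}\label{eq:Gaussian}
\int e^{tq_H}\,d\gamma=\pi^{-n}\int e^{-\norm{Sv}^2}\,dv=\frac{1}{\det(I-tH)}.
\end{equation}
The exponential series on the left can be integrated term by term, since its partial sums are dominated by the $\gamma$-integrable function $\exp(|t|\onorm{H}\norm{v}^2)$. Compare the coefficients of $t^d$ in \eqref{eq:Generating} and \eqref{eq:Gaussian} to get
\begin{equation}\label{eq:Moment}
h_d\big(\bm{\lambda}(H)\big)=\frac{1}{d!}\int q_H^d\,d\gamma .
\end{equation}

\subsection{Conclusion}\label{Subsection:Conclusion}
Let $d\geq 2$ be even. The map $A\mapsto q_A$ from $\M_n(\C)$ to $L^d(\gamma)$ is linear. It is also injective: if $q_A=0$ almost everywhere, then $q_A=0$ everywhere by continuity, so $4x^*Ay=\sum_{k=0}^3 i^kq_A(y+i^kx)=0$ for all $x,y\in\C^n$. Since $L^d(\gamma)$ is a normed space,
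\begin{equation*}
N(A)=\bigg(\frac{1}{d!}\int|q_A|^d\,d\gamma\bigg)^{1/d}
\end{equation*}
is a norm on $\M_n(\C)$. If $H$ is Hermitian, then $q_H$ is real and $q_H^d=|q_H|^d$. Thus, \eqref{eq:Moment} says that $\cnorm{H}_d=N(H)$. \qed

\subsection{Remarks}

\begin{remark}
Hunter's theorem \cite{Hunter} asserts that $h_d$ is positive on $\R^n\setminus\{0\}$ for even $d$. We did not use it, and it follows from the above by taking $H$ diagonal.
\end{remark}

\begin{remark}
Under $\gamma$, the functions $|v_1|^2,|v_2|^2,\ldots,|v_n|^2$ are independent standard exponential random variables. For diagonal $H$, then, \eqref{eq:Moment} is the probabilistic formula used in \cite{ACGV}, where it is traced to Barvinok \cite{Barvinok}; its moment generating function appears in \cite{CGH1}. Retaining the phases of the $v_j$ is what permits off-diagonal entries.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
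\section{Proof of Theorems \ref{Theorem:Complex} and \ref{Theorem:Determinant}}\label{Section:Complex}

Let $d=2m\geq 2$ and $A\in\M_n(\C)$. For $z\in\C$, the matrix $H=zA+\overline{z}A^*$ is Hermitian and $q_H=zq_A+\overline{z}\,\overline{q_A}$. By \eqref{eq:Moment} and \eqref{eq:PowerSum},
\begin{equation}\label{eq:Polarized}
\frac{1}{d!}\int\big(zq_A+\overline{z}\,\overline{q_A}\big)^d\,d\gamma
=\sum_{\bm{\pi}\,\vdash\, d}\frac{1}{z_{\bm{\pi}}}\prod_{j=1}^r\tr\big((zA+\overline{z}A^*)^{\pi_j}\big).
\end{equation}
These two polynomials in $z$ and $\overline{z}$ agree on $\C$, so they have the same coefficients. On the left, the coefficient of $z^m\overline{z}^m$ is $\binom{d}{m}N(A)^d$ by the binomial theorem. On the right, this monomial arises by choosing $\overline{z}A^*$ from exactly $m$ of the $d$ factors $zA+\overline{z}A^*$, so its coefficient is $\binom{d}{m}\sum_{\bm{\pi}}\TT_{\bm{\pi}}(A)/z_{\bm{\pi}}$.

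The function in Theorem \ref{Theorem:Complex} is therefore $N$. We saw in Subsection \ref{Subsection:Conclusion} that $N$ is a norm on $\M_n(\C)$ that extends the norm of Theorem \ref{Theorem:Main}. This proves Theorem \ref{Theorem:Complex} and \eqref{eq:Key}.

The terms of degree $d$ in the Taylor series of $\det(I-zA-\overline{z}A^*)^{-1}$ add up to the coefficient of $t^d$ in $\det(I-tH)^{-1}$. By \eqref{eq:Generating}, this is $h_d(\bm{\lambda}(H))$, the polynomial in \eqref{eq:Polarized}. Its coefficient of $z^m\overline{z}^m$ is $\binom{d}{m}\cnorm{A}_d^d$, which proves Theorem \ref{Theorem:Determinant}. \qed

\begin{remark}
Let $\sigma$ be the uniform probability measure on the unit sphere of $\C^n$. In polar coordinates, \eqref{eq:Key} becomes
\begin{equation*}
\cnorm{A}_d^d=\binom{n+d-1}{d}\int_{\norm{v}=1}|v^*Av|^d\,d\sigma(v),
\end{equation*}
in which the constant is found by setting $A=I$. Up to this constant, the norms of \cite{ACGV} coincide on all of $\M_n(\C)$ with the spherical $L^d$ norms of \cite{BH,IMA}.
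\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Equivalence constants}\label{Section:Constants}

Problem 2 of \cite{ACGV} asks for the best comparison between $\cnorm{\cdot}_d$ and the operator norm on $\M_n(\C)$. Formula \eqref{eq:Key} provides it. For the lower bound on $\Herm_n(\C)$, which is a different extremal problem, see Brazitikos and Pandis \cite{BP}.

\begin{theorem}
If $d\geq2$ is even and $A\in\M_n(\C)$, then
\begin{equation*}
\binom{d}{d/2}^{-1/d}\onorm{A}\;\leq\;\cnorm{A}_d\;\leq\;\binom{n+d-1}{d}^{1/d}\onorm{A}.
\end{equation*}
Both constants are optimal for each $n\geq2$.
\end{theorem}

\begin{proof}
\textsc{Upper bound}. Since $|q_A|\leq\onorm{A}\,q_I$, it follows from \eqref{eq:Key} that $\cnorm{A}_d\leq\onorm{A}\cnorm{I}_d$, with equality for $A=I$. Moreover, $\cnorm{I}_d^d=h_d(1,1,\ldots,1)=\binom{n+d-1}{d}$.

\medskip\noindent\textsc{Lower bound}. Let $d=2m$. We test $q_A^m$ against a complex Hermite polynomial in the style of It\^o \cite{Ito}. Choose unit vectors $x,y$ such that $x^*Ay=\onorm{A}$, and let
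\begin{equation*}
L=\bigg(\sum_{j=1}^n\overline{x_j}\frac{\partial}{\partial\overline{v_j}}\bigg)^{m}\bigg(\sum_{j=1}^n y_j\frac{\partial}{\partial v_j}\bigg)^{m}.
\end{equation*}
For $B\in\M_n(\C)$, the right-hand factor sends $q_B^m$ to $m!\,(v^*By)^m$, so
\begin{equation*}
L(q_B^m)=(m!)^2(x^*By)^m .
\end{equation*}
Define the polynomial $f$ in $v$ and $\overline{v}$ by $L(e^{-\norm{v}^2})=fe^{-\norm{v}^2}$. Its part of highest degree is $(v^*y)^m(x^*v)^m$. Thus, $\overline{f}$ differs from $q_{xy^*}^m$ by terms of degree less than $d$, which $L$ annihilates. Integrating by parts $d$ times gives $\int pf\,d\gamma=\int Lp\,d\gamma$ for every polynomial $p$ in $v$ and $\overline{v}$. The choices $p=q_A^m$ and $p=\overline{f}$ yield
\begin{equation*}
\int q_A^mf\,d\gamma=(m!)^2\onorm{A}^m\qquad\text{and}\qquad\int|f|^2\,d\gamma=(m!)^2 .
\end{equation*}
The Cauchy--Schwarz inequality now gives $\int|q_A|^d\,d\gamma\geq(m!)^2\onorm{A}^d$. Divide by $d!$ and use \eqref{eq:Key} to obtain the lower bound.

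If $n\geq 2$, let $A$ have a $1$ in position $(1,2)$ and zeros elsewhere. Then $\onorm{A}=1$ and $\det(I-zA-\overline{z}A^*)=1-z\overline{z}$. Theorem \ref{Theorem:Determinant} gives $\binom{d}{m}\cnorm{A}_d^d=1$, as computed in \cite{ACGV}, so equality holds.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{An Open Question}\label{Section:Open}

The random vector norms of \cite{CGH1,CGH2} replace the exponential distribution with other distributions. We do not know how far the argument of Subsection \ref{Subsection:Conclusion} extends to them.

\begin{problem}
Fix $n$ and an even $d$. For which distributions is the $d$th power of the random vector norm on $\Herm_n(\C)$ an integral, against a positive measure, of $d$th powers of real linear functionals?
\end{problem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
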